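\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1:}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\Large\bf The replica symmetric phase of the}\\[1mm]
{\Large\bf $p$-spin model with external field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

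\begin{abstract}
We determine the replica symmetric phase of the Ising $p$-spin model for every $p\ge3$ and every external field $h>0$. Replica symmetry is lost at a single critical temperature, and there is a unique tricritical field $h_p$. For $h\ge h_p$ the phase boundary is the Almeida-Thouless line. For $h<h_p$ the symmetry breaks before this line is reached, through a discontinuous one-step transition. Just beyond the continuous part of the boundary, the breaking is one-step near $h_p$ and full for large fields. As $p\to\infty$, the critical temperature tends to that of the random energy model, and $h_p\sim\sqrt{3/2}\,\log p$. The proofs rest on a comparison in the convex order and are not computer assisted.
\end{abstract}

\section{Introduction}

For the Sherrington-Kirkpatrick model with external field, it is now known where replica symmetry ends. De Almeida and Thouless \cite{AT} predicted that the replica symmetric solution is correct exactly as long as it is locally stable. Toninelli \cite{To} proved that stability is necessary, and Lopatto \cite{L1} recently proved that it is sufficient. Beyond the stability line, the support of the Parisi measure is an interval \cite{L2,L3}.

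For the $p$-spin model with $p\ge3$, the phase diagram has been established only at zero field: Chen \cite{C2} identified the critical temperature, and Zhou \cite{Z1,Z2} proved the two transitions predicted by Gardner \cite{G}. We consider here a field $h>0$. The Hamiltonian on $\{-1,1\}^N$ is
$$
-H_{N}(\sigma)=\beta\Big(\frac{p!}{2N^{p-1}}\Big)^{1/2}\sum_{i_1<\dots<i_p}g_{i_1,\dots,i_p}\,\sigma_{i_1}\cdots\sigma_{i_p}+h\sum_{i\le N}\sigma_i ,
$$
with independent standard Gaussian couplings, and $p_N=N^{-1}\be\log\sum_\sigma e^{-H_N(\sigma)}$. Let $Y$ be standard Gaussian, and write $Z=h+\beta(p/2)^{1/2}q^{(p-1)/2}Y$ for $q\in[0,1]$. Bardina, M\'arquez-Carreras, Rovira and Tindel \cite{BMRT} proved that, for small $\beta$, $p_N$ converges to
$$
F(\beta,h,q)=\frac{\beta^2}{4}\big[1-pq^{p-1}+(p-1)q^p\big]+\log2+\be\log\cosh Z,
$$
where $q$ solves
\begin{equation}\label{fix}
q=\be\tanh^2Z .
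\end{equation}
They also derived the Almeida-Thouless condition
\begin{equation}\label{stab}
\frac{\beta^2p(p-1)}{2}\,q^{p-2}\,\be\cosh^{-4}Z\le1,
\end{equation}
and proposed it as the limit of the high temperature region. We call a solution of (\ref{fix}) \emph{stable} if it satisfies (\ref{stab}). We will see that a stable solution exists exactly when $\beta$ is at most a number $\beta_\at(h)$, and that it is then unique.

Replica computations suggest a different picture. De Oliveira and Fontanari \cite{OF} predicted that (\ref{stab}) gives the boundary only above a tricritical field, as in the spherical model \cite{CS}; see also \cite{GNS}. On the rigorous side, Jagannath and Tobasco \cite{JT} showed that stability is necessary in all mixed models, and sufficient at low enough temperature when the field is bounded away from $0$. Mourrat and Schertzer \cite{MS} gave mixed models in which it is not sufficient. These results leave the phase boundary of the $p$-spin model in a field undetermined.

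We determine this boundary for all $p\ge3$ and $h>0$. First (Theorem \ref{tfree}), there is a continuous function $\beta_c\le\beta_\at$ such that
$$
\lim_{N\to\infty}p_N=\min_qF(\beta,h,q)\quad\Longleftrightarrow\quad\beta\le\beta_c(h).
$$
Our main result (Theorem \ref{tat}) is that there is $h_p\in(0,\infty)$ such that
$$
\beta_c(h)=\beta_\at(h)\quad\Longleftrightarrow\quad h\ge h_p .
$$
The field $h_p$ corresponds to the only point of the Almeida-Thouless line where
\begin{equation}\label{tri}
\beta^2p(p-1)q^{p-1}\,\be\big[3\cosh^{-6}Z-2\cosh^{-4}Z\big]=(p-2)\,\be\cosh^{-4}Z .
\end{equation}
This is the tricritical equation of \cite{OF}. For $h<h_p$, the value $\beta_c(h)$ is given by the unique solution of an explicit system (Proposition \ref{pdisc}).

We then describe the Parisi measure just above $\beta_c(h)$ (Theorem \ref{ttrans}). For $h<h_p$ it has two atoms, whose distance does not tend to $0$ as $\beta\downarrow\beta_c$. For $h\ge h_p$ its support shrinks to a point, and the sign of an explicit function $W(h)$ decides whether it consists of two atoms or of an interval. The first case occurs near $h_p$, and the second for large $h$. Finally (Theorem \ref{tlarge}), as $p\to\infty$ with $h$ fixed, $\beta_\at(h)\to\infty$ while
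$$
\beta_c(h)\longrightarrow2\big(\log(2\cosh h)-h\tanh h\big)^{1/2},
$$
the critical value of the random energy model \cite{D}. So the criterion proposed in \cite{BMRT} is exact for strong fields, but is wrong by an unbounded factor for fixed $h$ and large $p$.

Two questions are left open. We do not describe the Parisi measure far from the boundary. We also prove that $W$ has a single zero only for large $p$; for the other values we show that it has finitely many, and we do not treat the transition at those fields.

As in \cite{JT,L1}, we start from the optimality conditions for the Parisi functional, which compare a function $\Gamma$, defined through a diffusion, with a given curve. For $p=2$ the curve is a line, and an upper bound on $\Gamma'$ is enough. For $p\ge3$ it is concave, and a sharp statement on the shape of $\Gamma'$ is needed. The new ingredient is a comparison, in the convex order, between the law of the diffusion and a family of explicit solutions of the same forward equation. It gives both the shape of $\Gamma'$ and the uniqueness of the tricritical point.

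Section 2 recalls the Parisi formula and studies the stable solution. The comparison is proved in Section 3. We construct $\beta_c$ in Section 4 and $h_p$ in Section 5. Section 6 describes the transition, and Section 7 the limit $p\to\infty$. The Appendix collects some classical facts.

Throughout, $t=\tanh x$ and $s=\sech^2x$ are regarded as functions of $x\in\R$, and $P_\tau\chi(x)=\be\chi(x+\sqrt\tau Y)$. We often use that two even functions which are increasing on $\R_+$ have a positive covariance.

\section{The Parisi functional}

\subsection{Notations and known results}

Set $\xi(x)=\beta^2x^p/2$ and
$$
\gamma=\frac1{p-1},\qquad\kappa=1-\gamma\in\Big[\frac12,1\Big),\qquad L=\xi'(1),\qquad\theta(r)=(r/L)^\gamma .
$$
Thus $\theta$ is the inverse of $\xi'$, and $r\theta''=-\kappa\theta'$. For a probability measure $\mu$ on $[0,1]$, let $\alpha(r)=\mu([0,\theta(r)])$, and define $u$ and $X$ by
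\begin{gather*}
u_r+\tfrac12(u_{xx}+\alpha u_x^2)=0,\qquad u(L,x)=\log\cosh x,\\
dX_r=\alpha(r)u_x(r,X_r)\,dr+dB_r,\qquad X_0=h,
\end{gather*}
where $B$ is a Brownian motion. For $r\ge L$ we have $\alpha=1$, and we extend $u$ with $u_x=\tanh x$. Different values of $\beta$ can then be compared on one time interval. Write $U_j=\partial_x^ju(r,X_r)$ and
$$
\Gamma(r)=\be U_1^2,\qquad G(r)=\int_0^r(\Gamma-\theta),\qquad
\mathcal P(\mu)=\log2+u(0,h)-\frac12\int_0^L\alpha\theta .
$$
The disorder has covariance $N\xi(N^{-1}\sum_i\sigma_i^1\sigma_i^2)+O(1)$, so the following results apply.

\begin{itemize}
\item[{\bf (F1)}] $\lim_Np_N=\min\mathcal P$ \cite{T,P}, and the minimizer $\mu_\beta$, called the Parisi measure, is unique \cite{AC2}.
\item[{\bf (F2)}] $\mu=\mu_\beta$ if and only if $G$ attains its maximum over $[0,L]$ at $\xi'(x)$ for every $x\in\operatorname{supp}\mu$ \cite{C1,JT}.
\item[{\bf (F3)}] The expectation of a polynomial in $U_1,U_2,\dots$ is continuous in $r$, and depends continuously on $\alpha\in L^1$, locally uniformly in $r$. Moreover $\Gamma'=\be U_2^2$ and, in integral form,
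\begin{gather*}
(\be U_2^2)'=\be[U_3^2-2\alpha U_2^3],\qquad(\be U_3^2)'=\be[U_4^2-6\alpha U_2U_3^2],\\
(\be U_2^3)'=3\be[U_2U_3^2-\alpha U_2^4].
\end{gather*}
Also $u$ is even in $x$, $U_2>0$, and $\mathcal P$ is continuous in $(\beta,\mu)$. See \cite{AC1}, \cite[Section 2]{L2} and \cite[Section 2]{L3}.
\end{itemize}

By uniqueness, $\mu_\beta$ is weakly continuous in $\beta$. We have $\Gamma(0)>0=\theta(0)$, and $\Gamma<1\le\theta$ on $[L,\infty)$. Hence every maximum point of $G$ on $\R_+$ lies in $(0,L)$ and satisfies
\begin{equation}\label{opt}
\Gamma=\theta,\qquad\Gamma'\le\theta'.
\end{equation}
A direct computation gives $\mathcal P(\delta_q)=F(\beta,h,q)$.

\subsection{The replica symmetric diffusion}

Let $\mu=\delta_q$ and $\rho=\xi'(q)>0$. Then $X_\rho$ has the law of $h+\sqrt\rho Y$. After time $\rho$ we have $u_x=t$, and $X$ has the generator $\cl=\frac12\partial_x^2+t\,\partial_x$. This process depends only on $(h,\rho)$. Its semigroup is
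\begin{equation}\label{doob}
T_\tau\chi=e^{-\tau/2}\,P_\tau(\chi\cosh)/\cosh ,
\end{equation}
as in \cite{L1}. Set $c=h/\rho$. The even part of the density of $X_r$, $r\ge\rho$, is therefore
$$
f_r=e^{-(r-\rho)/2}\,v_r\cosh,\qquad v_r=P_{r-\rho}v_\rho,\qquad
v_\rho(x)=\frac{e^{-(h^2+x^2)/2\rho}}{\sqrt{2\pi\rho}}\,\frac{\cosh cx}{\cosh x}.
$$
Let $a_j(r)=\be\, s(X_r)^j$. Since $\cl s^j=2j(j-1)s^j-j(2j-1)s^{j+1}$,
$$
\Gamma=1-a_1,\qquad\Gamma'=a_2,\qquad a_2'=4a_2-6a_3,\qquad a_3'=12a_3-15a_4 .
$$
Let $\nu_r$ be the probability measure with density proportional to $s^2f_r$, that is, to $v_r\sech^3$. Define
$$
y=\nu_r(s)=\frac{a_3}{a_2},\qquad w=\nu_r(s^2)=\frac{a_4}{a_2},\qquad
\vp=-\frac{\Gamma''}{\Gamma'},\qquad k=r\vp .
$$
Then
\begin{equation}\label{phi}
\vp=6y-4<2,\qquad\vp'=6(8y+6y^2-15w),\qquad r\Big(\log\frac{\Gamma'}{\theta'}\Big)'=\kappa-k .
\end{equation}
The values at the starting time will be regarded as functions of $(h,\rho)$:
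$$
q_0=\Gamma(\rho),\qquad e_0=\rho\,a_2(\rho)/q_0,\qquad k_0=k(\rho).
$$
For $h>0$, the expectation $\be\chi(h+\sqrt\rho Y)$ has a positive derivative in $h$ if $\chi$ is even and increasing on $\R_+$. Also $\partial_cy=\cov_{\nu_\rho}(s,x\tanh cx)<0$ at time $\rho$. Hence
\begin{equation}\label{monh}
\partial_hq_0>0,\qquad\partial_he_0<0,\qquad\partial_hk_0<0 .
\end{equation}

\subsection{The stable solution}

For fixed $h$, the solutions $(\beta,q)$ of (\ref{fix}) are parametrized by $\rho>0$:
$$
q=q_0(h,\rho),\qquad\beta=\beta(\rho):=\Big(\frac{2\rho}{p\,q_0^{p-1}}\Big)^{1/2}.
$$
Condition (\ref{stab}) reads $e_0\le\gamma$, or equivalently $\Gamma'(\rho)\le\theta'(\rho)$.

\begin{lemma}\label{lat}
There is an analytic increasing bijection $r_\at$ of $(0,\infty)$, with $r_\at'>0$, such that $e_0-\gamma$ has the sign of $\rho-r_\at(h)$. The map $\rho\mapsto\beta(\rho)$ is an increasing bijection from $(0,r_\at]$ onto $(0,\beta_\at]$, where $\beta_\at=\beta(r_\at)$.
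\end{lemma}

\pf By the heat equation,
\begin{equation}\label{dq}
\partial_\rho q_0=a_2(\rho)-b_0,\qquad b_0=2\be[(t^2s)(X_\rho)]>0,
\end{equation}
so $\rho\,\partial_\rho\log q_0<e_0$. The quantity $\sqrt{2\pi\rho}\,a_2(\rho)=\int s^2e^{-(x-h)^2/2\rho}dx$ increases with $\rho$. Hence $\rho\,\partial_\rho\log e_0>\frac12-e_0$, which is nonnegative when $e_0\le\gamma$. Since $e_0\to0$ as $\rho\to0$ and $e_0\to\infty$ as $\rho\to\infty$, the level $\gamma$ is crossed exactly once. The implicit function theorem and (\ref{monh}) show that $r_\at$ is analytic with $r_\at'>0$.

For fixed $\rho$, we have $e_0\to0$ as $h\to\infty$, and $e_0(0,\rho)\ge1$ by the Gaussian Poincar\'e inequality. So $r_\at$ is onto. Finally $\beta(0+)=0$, and $\rho\,\partial_\rho\log\beta^2>1-e_0/\gamma\ge0$ on $(0,r_\at]$. \fin

When $\beta=\beta(\rho)$ we write $\Gamma_\rho$ and $\theta_\rho$ for $\Gamma$ and $\theta$. Thus $\theta_\rho(r)=q_0(r/\rho)^\gamma$. For $r\ge\rho$, set
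$$
\Delta(\rho,r)=\int_\rho^r\Big(\frac{\Gamma_\rho(x)}{\theta_\rho(x)}-1\Big)x^\gamma\,dx=\frac{\rho^\gamma}{q_0}\big(G(r)-G(\rho)\big).
$$

\begin{proposition}\label{pcrit}
The measure $\mu_\beta$ is a Dirac mass if and only if $\beta=\beta(\rho)$ for some $\rho\le r_\at$ such that $\Delta(\rho,\cdot)\le0$ on $[\rho,\infty)$. In this case $\mu_\beta=\delta_{q_0}$, and $G<G(\rho)$ on $[0,\rho)$.
\end{proposition}

\pf Necessity follows from (F2) and (\ref{opt}). Conversely, on $[0,\rho]$ we have $\alpha=0$ a.e., so $\Gamma$ is convex by (F3), while $\theta$ is strictly concave. Since $\Gamma(\rho)=\theta(\rho)$ and $\Gamma'(\rho)\le\theta'(\rho)$, we get $\Gamma>\theta$ on $[0,\rho)$. Now apply (F2). \fin

\section{The comparison method}

By (\ref{phi}), the shape of $\Gamma'/\theta'$ is governed by $k$. The aim of this section is the following result.

\begin{theorem}\label{tk}
Assume $h\ge\rho$, and let $r\ge\rho$. If $k(r)>0$, then $k'(r)>0$.
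\end{theorem}

In view of (\ref{phi}), we need an upper bound on the second moment $w$ of $s$, given its mean $y$.

\subsection{The reference measures}

For $0\le a\le1$, let $\pi_a$ be the probability measure with density proportional to $\cosh(ax)\sech^3x$. By Lemma \ref{aint}, $\pi_a(s)=(9-a^2)/12$ and $\pi_a(s^2)=\pi_a(s)(25-a^2)/30$. So the moments $y,w$ of $\pi_a$ satisfy
\begin{equation}\label{pia}
6y-4=\frac{1-a^2}2,\qquad8y+6y^2-15w=0 .
\end{equation}

Next, consider the diffusion with generator $\cl$ started from $0$ at time $0$. We mark its quantities with a bar. Thus $\bar\nu_r$ has density proportional to $e^{-x^2/2r}\sech^3x$, and the first two identities in (\ref{phi}) hold for $\bar\vp$. When $h=\rho$, we have $f_r=\bar f_r$ for all $r\ge\rho$.

\begin{lemma}\label{lbar}
We have $\bar\vp'<0$, $\bar\vp(0+)=2$, $\bar\vp(\infty)=\frac12$ and $\bar k'>0$. Moreover $\bar k(r)>1-e_0(r,r)$ for all $r>0$.
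\end{lemma}

\pf We have $\bar y'=\cov_{\bar\nu_r}(s,x^2)/(2r^2)<0$, $\bar y(0+)=1$ and $\bar y(\infty)=\pi_0(s)=3/4$. From $\bar\Gamma'(r)=e^{-r/2}(2\pi r)^{-1/2}\int e^{-x^2/2r}\sech^3x\,dx$ we get
$$
\bar k(r)=\frac r2+\frac12-\frac12\,\bar\nu_r(x^2/r).
$$
The last expectation is the second moment of the density proportional to $e^{-z^2/2}\sech^3(\sqrt rz)$. Its derivative in $r$ is a negative multiple of $\cov(z^2,z\tanh(\sqrt rz))$, so $\bar k'>0$.

For the last claim we may assume $\bar k(r)<1$. Since $\bar k$ increases, $\bar\Gamma'(x)<\bar\Gamma'(r)(r/x)^{\bar k(r)}$ for $x<r$. Integrating gives $\bar\Gamma(r)<r\bar\Gamma'(r)/(1-\bar k(r))$, and $e_0(r,r)=r\bar\Gamma'(r)/\bar\Gamma(r)$. \fin

\subsection{The convex order}

We call a function on $\R_+$ \emph{unimodal} if its superlevel sets are intervals.

\begin{lemma}\label{lshape}
Let $r\ge\rho$.
\begin{enumerate}
\item On $\R_+$, the function $v_r(x)e^{x^2/2r}$ is nondecreasing if $h\ge\rho$, and nonincreasing if $h\le\rho$. Consequently $\vp(r)\le\bar\vp(r)$ in the first case, and $\vp(r)\ge\bar\vp(r)$ in the second.
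\item Assume $h\ge\rho$. Let $v(x)=\cosh ax$ with $0\le a\le1$, or $v(x)=e^{-x^2/2\sigma}$ with $\sigma\ge r$. Then $v_r/v$ is unimodal on $\R_+$.
\end{enumerate}
\end{lemma}

\pf Each such $v$ is a multiple of $P_{r-\rho}\hat v$, where $\hat v=\cosh ax$, or $\hat v=e^{-x^2/2\hat\sigma}$ with $\hat\sigma=\sigma-r+\rho$. By Lemma \ref{atp}, it is enough to treat $v_\rho/\hat v$. For the first point, this ratio is a multiple of $\cosh cx/\cosh x$, which is monotone in the required direction.

For the second point, $c\ge1$. Set
\begin{equation}\label{psi}
\psi(x)=c\tanh cx-\tanh x ,
\end{equation}
so that $(\log v_\rho)'=\psi-x/\rho$. If $\lambda\ge\lambda'>0$, then $\tanh\lambda x/\tanh\lambda'x$ is nonincreasing on $\R_+$: its logarithmic derivative is $2\lambda/\sinh2\lambda x-2\lambda'/\sinh2\lambda'x\le0$. Hence $\psi/t$ is nonnegative and nonincreasing, and so are $\psi/x$ and $\psi/\tanh ax$ for $0<a\le1$. Therefore
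$$
\frac{(\log(v_\rho/\hat v))'}{x}=\frac\psi x-\frac1\rho+\frac1{\hat\sigma}
\qquad\mbox{and}\qquad
\frac{(\log(v_\rho/\hat v))'}{\tanh ax}=\frac{\psi}{\tanh ax}-\frac{x}{\rho\tanh ax}-a
$$
are nonincreasing, in the Gaussian and in the hyperbolic case respectively. The case $a=0$ corresponds to $\hat\sigma=\infty$. So the derivative of $v_\rho/\hat v$ can change sign only from $+$ to $-$. \fin

\begin{proposition}\label{pconv}
Assume $h\ge\rho$, $r\ge\rho$ and $\vp=\vp(r)\ge0$. If $\vp\le\frac12$, let $\nu^*=\pi_a$ with $a^2=1-2\vp$. If $\vp>\frac12$, let $\nu^*=\bar\nu_\sigma$, where $\bar\vp(\sigma)=\vp$; then $\sigma\ge r$. In both cases $\nu^*(s)=\nu_r(s)$, and
$$
\nu_r(\Phi(s))\le\nu^*(\Phi(s))
$$
for every convex function $\Phi$ on $(0,1)$ for which both sides are finite.
\end{proposition}

\pf The existence of $\sigma$ and the bound $\sigma\ge r$ follow from Lemma \ref{lbar} and the first point of Lemma \ref{lshape}. The means agree by (\ref{phi}) and (\ref{pia}). By the second point of Lemma \ref{lshape}, $d\nu_r/d\nu^*$ is unimodal in $|x|$, hence in $s$. Apply Lemma \ref{acut}. \fin

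\noindent{\bf Proof of Theorem \ref{tk}:} Proposition \ref{pconv} gives $w\le\nu^*(s^2)$. If $\vp\le\frac12$, then (\ref{phi}) and (\ref{pia}) yield $\vp'\ge0$, so $k'\ge\vp>0$. If $\vp>\frac12$, then (\ref{phi}) yields $\vp'(r)\ge\bar\vp'(\sigma)$. Since $\bar\vp'<0$ and $\sigma\ge r$,
$$
k'(r)\ge\bar\vp(\sigma)+r\bar\vp'(\sigma)\ge\bar\vp(\sigma)+\sigma\bar\vp'(\sigma)=\bar k'(\sigma)>0 .
$$
\fin

For a stable solution, the restriction $h\ge\rho$ can be removed.

\begin{corollary}\label{ccross}
Let $\rho\le r_\at(h)$. If $h\le\rho$, then $k>\kappa$ on $[\rho,\infty)$. In all cases, $k-\kappa$ has at most one zero in $[\rho,\infty)$, and $k'>0$ at this zero.
\end{corollary}

\pf If $h\le\rho$, Lemmas \ref{lshape} and \ref{lbar} and (\ref{monh}) give
$$
k(r)\ge\bar k(r)\ge\bar k(\rho)>1-e_0(\rho,\rho)\ge1-e_0(h,\rho)\ge\kappa .
$$
If $h>\rho$, apply Theorem \ref{tk} at the points where $k=\kappa$. \fin

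\section{Study of the free energy}

Let $K(h)=k_0(h,r_\at(h))$ be the value of $k_0$ on the Almeida-Thouless line.

\begin{theorem}\label{tfree}
For every $p\ge3$ there is a continuous function $\beta_c$ on $(0,\infty)$, with $0<\beta_c\le\beta_\at$, such that:
\begin{enumerate}
\item If $\beta\le\beta_c(h)$, then $\mu_\beta=\delta_q$ and $\lim_Np_N=F(\beta,h,q)$, where $q$ is the stable solution of (\ref{fix}).
\item If $\beta>\beta_c(h)$, then $\mu_\beta$ is not a Dirac mass, and $\lim_Np_N<\min_qF(\beta,h,q)$.
\item $\beta_c(h)=\beta_\at(h)$ if and only if $K(h)\ge\kappa$.
\end{enumerate}
\end{theorem}

We first prove a monotonicity property in the starting time.

\begin{lemma}\label{lmono}
For fixed $h$ and $r$, the ratio $\Gamma_\rho(r)/\theta_\rho(r)$ is strictly increasing in $\rho\in(0,r\wedge r_\at]$. In particular, $\Gamma_\rho<\theta_\rho$ on $(\rho,r_\at]$.
\end{lemma}

\pf Let $A_\tau=T_\tau(t^2)$, so that $\Gamma_\rho(r)=\be A_{r-\rho}(h+\sqrt\rho Y)$. Since $\partial_\tau A=\cl A$,
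$$
\partial_\rho\Gamma_\rho(r)=-b_{r-\rho},\qquad b_\tau=\be[(tA_\tau')(X_\rho)],
$$
and $b_0$ is the number in (\ref{dq}). We have $A_\tau=t^2+\int_0^\tau T_\lambda(s^2)\,d\lambda$. By (\ref{doob}), $T_\lambda(s^2)=e^{-\lambda/2}P_\lambda(\sech^3)/\cosh$ is even and decreasing on $\R_+$. Hence $b_\tau\le b_0$. For $r>\rho$ we also have $\Gamma_\rho(r)>q_0$, so (\ref{dq}) gives
$$
\rho\,\partial_\rho\log\frac{\Gamma_\rho(r)}{\theta_\rho(r)}=\gamma-e_0+\rho\Big(\frac{b_0}{q_0}-\frac{b_{r-\rho}}{\Gamma_\rho(r)}\Big)>0 .
$$
The last claim follows because the ratio equals $1$ at $\rho=r$. \fin

\noindent{\bf Proof of Theorem \ref{tfree}:} For $\rho\le r_\at$, set $M(\rho)=\max_{r\ge r_\at}\Delta(\rho,r)$. As $\Delta(\rho,\cdot)$ decreases on $[L,\infty)$, the maximum is attained, and $M$ is continuous in $(h,\rho)$. By Lemma \ref{lmono}, $\Delta(\rho,\cdot)<0$ on $(\rho,r_\at]$. So the condition of Proposition \ref{pcrit} is equivalent to $M(\rho)\le0$.

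Let $\rho<\rho'\le r_\at\le r$. The integrand of $\Delta(\rho,r)$ is negative on $(\rho,\rho')$, and smaller than that of $\Delta(\rho',r)$ on $(\rho',r)$. Hence $M$ is strictly increasing. Moreover,
$$
\Delta(\rho,r)\le\frac{\rho^\gamma r}{q_0}-\frac{r^{1+\gamma}-\rho^{1+\gamma}}{1+\gamma},
$$
so $M(\rho)<0$ for small $\rho$, locally uniformly in $h$. Also $M(r_\at)\ge\Delta(r_\at,r_\at)=0$. Thus $M$ has a unique zero $r_c\in(0,r_\at]$, which is continuous in $h$. With $\beta_c=\beta(r_c)$, the first two points follow from Lemma \ref{lat}, Proposition \ref{pcrit} and (F1).

For the third point, take $\rho=r_\at$, where $\Gamma=\theta$ and $\Gamma'=\theta'$. If $K<\kappa$, then (\ref{phi}) gives $\Gamma'>\theta'$ just after $\rho$, so $M(r_\at)>0$. If $K\ge\kappa$, Corollary \ref{ccross} gives $k>\kappa$ on $(\rho,\infty)$. Then
\begin{equation}\label{neg}
\Gamma'<\theta'\quad\mbox{and}\quad\Delta(r_\at,\cdot)<0\qquad\mbox{on }(r_\at,\infty),
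\end{equation}
so $M(r_\at)=0$. \fin

When $\beta_c<\beta_\at$, the critical point solves the one-step equations of \cite{OF} with breaking parameter $1$. Let $Y'$ be an independent copy of $Y$, and $\be'$ the expectation in $Y'$. For $q_1>q$, set $Z'=Z+(\xi'(q_1)-\xi'(q))^{1/2}Y'$.

\begin{proposition}\label{pdisc}
Assume $K(h)<\kappa$. There is exactly one triple $(\beta,q,q_1)$ such that $q$ is a stable solution of (\ref{fix}), $q_1>q$, and
\begin{gather*}
q_1=\be\,\frac{\be'[\tanh^2Z'\cosh Z']}{\be'\cosh Z'},\\
\frac{\beta^2(p-1)}4(q_1^p-q^p)=\be\Big[\frac{\be'[\cosh Z'\log\cosh Z']}{\be'\cosh Z'}-\log\be'\cosh Z'\Big].
\end{gather*}
For this triple $\beta=\beta_c(h)$, the maximum points of $G$ are exactly $\xi'(q)$ and $\xi'(q_1)$, and $\Gamma'<\theta'$ at both.
\end{proposition}

\pf Put $\rho=\xi'(q)$ and $r_1=\xi'(q_1)$. By (\ref{doob}) and the identity $\cl\log\cosh=(1+t^2)/2$, the two equations read
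\begin{equation}\label{tang}
\Gamma(r_1)=\theta(r_1),\qquad\Delta(\rho,r_1)=0 .
\end{equation}
For $\rho=r_c<r_\at$, they hold at any point $r_1$ where $M(r_c)=0$ is attained.

Conversely, assume (\ref{tang}) with $\rho\le r_\at$ and $r_1>\rho$. By Rolle's theorem, $\Gamma-\theta$ has a zero in $(\rho,r_1)$, and $\Gamma'=\theta'$ at two points of $(\rho,r_1)$. By Corollary \ref{ccross}, $\Gamma'/\theta'$ is first strictly increasing and then strictly decreasing. Hence $\Gamma'-\theta'$ has the signs $-,+,-$ on $[\rho,\infty)$, and is negative at $\rho$ and at $r_1$. It follows that $\Gamma-\theta$ has the signs $-,+,-$ on $(\rho,\infty)$, the last change being at $r_1$. So $\Delta(\rho,\cdot)\le0$, with equality only at $\rho$ and $r_1$. Lemma \ref{lmono} forces $r_1>r_\at$. Thus $M(\rho)=0$, that is, $\rho=r_c$, and $r_1$ is unique. Proposition \ref{pcrit} excludes maximum points in $[0,\rho)$. \fin

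\section{Almeida-Thouless Theorem}

We now solve the inequality $K(h)\ge\kappa$. Observe that the equation $K(h)=\kappa$ is (\ref{tri}).

\begin{theorem}\label{tat}
For every $p\ge3$, the function $K-\kappa$ has a unique zero $h_p\in(0,\infty)$, and it has the sign of $h-h_p$. Consequently, $\beta_c(h)<\beta_\at(h)$ for $h<h_p$, and $\beta_c(h)=\beta_\at(h)$ for $h\ge h_p$.
\end{theorem}

The proof uses two estimates. The first one is another consequence of the convex order.

\begin{lemma}\label{lcov}
Assume $h\ge\rho$ and $\vp=\vp(\rho)\ge0$. Then $3\cov_{\nu_\rho}(t^2,x^2)$ is at most $1-\vp$ if $\vp\le\frac12$, and is less than $\frac12$ if $\vp>\frac12$.
\end{lemma}

\pf We have $x^2=\sum_{n\ge1}d_nt^{2n}$, where $d_n=\frac1n\sum_{j\le n}(2j-1)^{-1}$ decreases with $n$. Since $\nu_\rho(t^2)=1-y\in(0,1)$, the power series of $(t^2-(1-y))x^2$ in $t^2$ has positive coefficients from order two on. It is therefore a convex function of $s=1-t^2$. By Proposition \ref{pconv}, it suffices to prove the bounds for $\nu^*$.

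Write the density of $\nu^*$ as a multiple of $v\sech^3$. We have $(\sech^3)''=(12t^2-3)\sech^3$. Integrating twice by parts against $(x^2-\nu^*(x^2))v$ gives
$$
12\cov_{\nu^*}(t^2,x^2)=2+4\nu^*(xv'/v)+\cov_{\nu^*}(x^2,v''/v).
$$
For $v=\cosh ax$, the last term vanishes, and $\nu^*(xv'/v)\le a^2/2$ by Lemma \ref{aint}. The right side is at most $2+2a^2=4(1-\vp)$.

For $v=e^{-x^2/2\sigma}$, the right side is $2-4\nu^*(x^2)/\sigma+\var_{\nu^*}(x^2)/\sigma^2$. One more integration by parts gives $\var_{\nu^*}(x^2)/\sigma+3\cov_{\nu^*}(x^2,xt)=2\nu^*(x^2)$. Hence $\var_{\nu^*}(x^2)<2\sigma\nu^*(x^2)$, and the right side is less than $2$. \fin

\begin{lemma}\label{lsmall}
Assume $h\ge\rho\ge1$ and $\vp(\rho)\le\frac12$. Then $e_0<1/(1+\rho)$.
\end{lemma}

\pf Since $c\ge1$, we have for $x\ge0$
\begin{equation}\label{score}
(\log f_\rho)'=c\tanh cx-x/\rho\le(c^2-1/\rho)\,t .
\end{equation}
From $(ts^2)'=5s^3-4s^2$ and an integration by parts,
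$$
4-5y=\nu_\rho\big(t(\log f_\rho)'\big)\le(c^2-1/\rho)(1-y).
$$
The assumption on $\vp$ means $y\le3/4$, so $4-5y\ge1-y$. Hence $h^2\ge\rho^2+\rho$.

By (\ref{monh}), it is enough to bound $e_0$ when $h^2=\rho^2+\rho$. Then (\ref{score}) gives $f_\rho\le\omega\cosh$, with $\omega=(2\pi\rho)^{-1/2}e^{-(\rho+1)/2}$. So $a_1\le\pi\omega$ and $a_2\le\pi\omega/2$, and it suffices to show that
$$
\frac{\pi\omega}2(\rho^2+\rho+2)<1 .
$$
At $\rho=1$ the left side is $\sqrt{2\pi}/e<1$. Its logarithmic derivative is
$$
-\frac{\rho(\rho-1)^2+2}{2\rho(\rho^2+\rho+2)}<0,
$$
which completes the proof. \fin

\noindent{\bf Proof of Theorem \ref{tat}:} Write $\rho=r_\at(h)$. As $h\to0$, we have $K<2\rho\to0$. As $h\to\infty$, we have $\rho\to\infty$ and $e_0(\rho,\rho)\le\rho e^{-\rho/2}/\bar\Gamma(\rho)\to0$. Thus, for large $h$, (\ref{monh}) gives $h<\rho$, and Corollary \ref{ccross} gives $K>\kappa$.

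It remains to show that $K'(h)>0$ whenever $K(h)=\kappa$. At such a point $e_0=\gamma$ and $k_0=\kappa$, and $c>1$ by Corollary \ref{ccross}. Let $\mathcal D=\partial_\rho+c\,\partial_h$ be the derivative in $\rho$ at fixed $c$.

\step1 We show that $\mathcal De_0<0$. For even $\chi$, with $\psi$ as in (\ref{psi}),
$$
\mathcal D\,\be\chi(h+\sqrt\rho Y)=\int\Big(\frac12\chi''+c\tanh(cx)\chi'\Big)f_\rho=\int(\cl\chi+\psi\chi')f_\rho .
$$
Since $\psi>0$ on $(0,\infty)$, the choices $\chi=s^2$ and $\chi=t^2$ give $\mathcal Da_2<-\vp a_2$ and $\mathcal Dq_0>a_2$. Hence $\rho\,\mathcal D\log e_0<1-k_0-e_0=0$.

\step2 We show that $\mathcal Dk_0>0$. The density of $\nu_\rho$ is proportional to $s^2\cosh(cx)e^{-x^2/2\rho}$, so
$$
\rho\,\mathcal Dk_0=\kappa-3\cov_{\nu_\rho}(t^2,x^2).
$$
If $\vp>\frac12$, this is positive by Lemma \ref{lcov}, because $\kappa\ge\frac12$. If $\vp\le\frac12$, then $\rho=\kappa/\vp\ge1$. Lemma \ref{lsmall} gives $\kappa=1-e_0>\rho/(1+\rho)$, and Lemma \ref{lcov} gives
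$$
\rho\,\mathcal Dk_0\ge\kappa+\vp-1=\kappa(1+1/\rho)-1>0 .
$$

\step3 Along the line $e_0=\gamma$, the derivative in $\rho$ is $\mathcal D-\lambda\partial_h$, with $\lambda=\mathcal De_0/\partial_he_0$. By Step 1 and (\ref{monh}), $\lambda>0$. By Step 2 and (\ref{monh}), $\mathcal Dk_0-\lambda\partial_hk_0>0$. Since $r_\at'>0$, we obtain $K'(h)>0$. The last assertion follows from Theorem \ref{tfree}. \fin

\section{The transition}

For $h\ge h_p$, take $\rho=r_\at(h)$ and evaluate $y$ and $w$ at time $\rho$. Define
\begin{equation}\label{mw}
\begin{gathered}
m=m(h)=\frac{4(1-y)+\kappa/\rho}{2y},\\
W(h)=16-48(1+m)y+(36+48m+6m^2)w-\frac{\kappa(1+\kappa)}{\rho^2}.
\end{gathered}
\end{equation}
Since $1-m=(K-\kappa)/(2\rho y)$, we have $m(h_p)=1$, and $0<m(h)<1$ for $h>h_p$. Let $q_c$ be the stable solution at $\beta_c(h)$.

\begin{theorem}\label{ttrans}
Fix $p\ge3$ and $h>0$. The following holds for $\beta>\beta_c(h)$ close enough to $\beta_c(h)$, all limits being taken as $\beta\downarrow\beta_c(h)$.
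\begin{enumerate}
\item If $h<h_p$, then $\mu_\beta$ has exactly two atoms and no other mass. They tend to $q_c$ and to the number $q_1>q_c$ of Proposition \ref{pdisc}. The mass of the lower one tends to $1$.
\item If $h\ge h_p$, the support of $\mu_\beta$ shrinks to $\{q_c\}$. If $W(h)<0$, it consists of two points. If $W(h)>0$, it is a nondegenerate interval, inside which $\mu_\beta$ has a continuous positive density. In both cases the masses of its two extreme points tend to $m(h)$ and $1-m(h)$.
\end{enumerate}
Moreover $W(h_p)<0$, $W(h)\to4/7$ as $h\to\infty$, and $W$ has finitely many zeros in $[h_p,\infty)$.
\end{theorem}

The argument for $W>0$ follows the strategy used to exclude gaps in \cite{L2,Z2}. The ratio $\Lambda$ below goes back to \cite{AC1}.

\medskip
\pf Here $\Gamma$, $G$, $\alpha$ and $U_j$ refer to $\mu_\beta$. Let $S_\beta=\xi'(\operatorname{supp}\mu_\beta)$. It has at least two points, by Theorem \ref{tfree}. Since $\mu_\beta\to\delta_{q_c}$, (F3) shows that $G$, $\Gamma$ and $\Gamma'$ converge locally uniformly to their values at $\beta_c$. By (F2), $S_\beta$ eventually lies in any given neighborhood of the set of maximum points of the limiting $G$.

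\step1 Let $h<h_p$. By Proposition \ref{pdisc}, the limiting $G$ has two maximum points, and $G''<0$ at both. For $\beta$ close to $\beta_c$, $G$ is strictly concave on fixed neighborhoods of these points. So $S_\beta$ has exactly one point in each. The limit of the masses follows from $\mu_\beta\to\delta_{q_c}$.

\step2 Let $h\ge h_p$ and $\rho=r_\at(h)$. By (\ref{neg}) and Proposition \ref{pcrit}, $\rho$ is the only maximum point of the limiting $G$. So $S_\beta$ shrinks to $\{\rho\}$. Define
$$
\Lambda(r)=\frac{\be U_3^2+(\kappa/r)\be U_2^2}{2\be U_2^3}.
$$
By (F3), $\Lambda$ is Lipschitz near $\rho$, and almost everywhere
\begin{equation}\label{lam}
\Big(\log\frac{\Gamma'}{\theta'}\Big)'=\frac{2\be U_2^3}{\be U_2^2}(\Lambda-\alpha),\qquad
\Lambda'=\frac{\Xi_\beta(r,\alpha(r))}{2\be U_2^3},
\end{equation}
where
$$
\Xi_\beta(r,a)=\be[U_4^2-6aU_2U_3^2]+\frac\kappa r\be[U_3^2-2aU_2^3]-\frac\kappa{r^2}\be U_2^2-6\Lambda\,\be[U_2U_3^2-aU_2^4].
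$$
Both $\Lambda$ and $\Xi$ are jointly continuous in $\beta$, $r$ and $a$. At $\beta=\beta_c$ and $r=\rho$, we have $U_2=s$, $U_3=-2ts$ and $U_4=4s-6s^2$, evaluated at $X_\rho$. Substitution gives $\Lambda=m$ and
$$
\Xi_{\beta_c}(\rho,m)=\be[U_4^2-12mU_2U_3^2+6m^2U_2^4]-\frac{\kappa(1+\kappa)}{\rho^2}a_2=a_2W(h).
$$
Assume $W(h)\ne0$. There are then $\eta>0$ and an open interval $V\ni\rho$ such that, for $\beta$ close to $\beta_c$, we have $S_\beta\subset V$ and
\begin{equation}\label{sign}
\Xi_\beta(r,a)\mbox{ has the sign of }W(h)\quad\mbox{if }r\in V\mbox{ and }|a-\Lambda(r)|\le\eta .
\end{equation}

\step3 Let $W(h)<0$. The function $D=\Lambda-\alpha$ is right continuous, and its jumps are negative. By (\ref{sign}), it is strictly decreasing on every subinterval of $V$ on which $|D|\le\eta$.

We claim that $D(r')\le0$ implies $D<0$ on $V\cap(r',\infty)$. Indeed, $D<0$ just after $r'$. If there were a first later point $r''$ with $D(r'')\ge0$, then $D(r''-)=0$. So $D$ would be strictly decreasing, hence positive, just before $r''$, which is absurd.

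By (\ref{lam}), the equation $\Gamma'=\theta'$ thus has at most two solutions in $V$. Hence $G'$ has at most three zeros in $V$, and $G$ has at most two maximum points there. So $S_\beta$ has exactly two points. By Rolle's theorem, $\Gamma'/\theta'$ takes the value $1$ twice between them, and therefore $\Lambda=\alpha$ at some point between them. There $\alpha$ is the mass of the lower atom, which consequently tends to $m(h)$.

\step4 Let $W(h)>0$, and suppose that $(r',r'')$ is a gap between two points of $S_\beta$. By (\ref{opt}), $\Gamma'\le\theta'$ at both ends, and $\Gamma'-\theta'$ has integral zero over the gap. So $\Gamma'/\theta'$ attains its maximum over $[r',r'']$ at an interior point. As $\alpha$ is constant on the gap, (\ref{lam}) gives $\Lambda=\alpha$ and $\Lambda'\le0$ at that point. This contradicts (\ref{sign}).

Hence $S_\beta$ is an interval $[r_-,r_+]$. On it $\Gamma=\theta$, so $\alpha=\Lambda$ on $[r_-,r_+)$. By (\ref{lam}) and (\ref{sign}), $\alpha'$ is continuous and positive on $(r_-,r_+)$. The masses at the two ends are $\Lambda(r_-)$ and $1-\Lambda(r_+)$, which have the announced limits.

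\step5 At $h_p$ we have $m=1$, so $W=\Gamma'''/\Gamma'-\kappa(1+\kappa)/\rho^2$, where $\Gamma$ now belongs to the replica symmetric diffusion and the derivatives are taken from the right at $\rho$. Differentiating $k=-r\Gamma''/\Gamma'$ and using $k(\rho)=\kappa$, we get $W(h_p)=-k'(\rho)/\rho$. This is negative by Corollary \ref{ccross}.

For large $h$ we saw that $c<1$. The relation $\gamma q_0=\rho a_2$, with $q_0\to1$, and (\ref{aj}) give $c^2\rho=O(\log\rho)$. Hence $c\to0$, and Lemma \ref{aint} yields $y\to4/5$, $w\to24/35$ and $m\to1/2$. So $W\to4/7$. Finally, formula (\ref{mw}) is analytic in $h\in(0,\infty)$, so $W$ has finitely many zeros in $[h_p,\infty)$. \fin

\section{The limit of large $p$}

Let $\mathcal S(x)=\log(2\cosh x)-x\tanh x$. The polynomial
$$
Q(y)=-15y^3+47y^2-40y+10
$$
has a concave derivative, with $Q'(3/5)>0$ and $Q'(4/5)>0$. So it is increasing on $[3/5,4/5]$. As $Q(2/3)=-2/9$ and $Q(4/5)=2/5$, it has a single root $y_*$ in this interval, and $y_*>2/3$. Set $c_*=(16-20y_*)^{1/2}$.

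\begin{theorem}\label{tlarge}
As $p\to\infty$:
\begin{enumerate}
\item For fixed $h>0$, $\beta_\at(h)\to\infty$ and $\beta_c(h)\to2\sqrt{\mathcal S(h)}$.
\item $h_p\sim\sqrt{3/2}\,\log p$ and $\beta_c(h_p)^2\sim3\log p/(2p)$.
\item For $p$ large enough, $W$ has exactly one zero $h_p^*$ in $[h_p,\infty)$, and $h_p^*\sim(2/c_*)\log p$.
\end{enumerate}
\end{theorem}

The first two points agree with the predictions of \cite{OF}, where the field is $h/\beta$.

\medskip
\noindent{\bf Proof:}

\step1 Fix $h$. For large $p$ we have $e_0(h,p^{-2})<\gamma$, so $r_\at>p^{-2}$. Also $\beta(p^{-2})\to\infty$, because $q_0(h,p^{-2})\to\tanh^2h<1$. Hence $\beta_\at\to\infty$, and any fixed $\beta$ equals $\beta(\rho)$ for some $\rho<p^{-2}$ when $p$ is large. Write
$$
G(r)-G(\rho)=\int_\rho^r(1-\theta)-\int_\rho^ra_1,\qquad\mbox{and note that}\quad\int_0^L(1-\theta)=\frac{\beta^2}2 .
$$
By (\ref{doob}), $a_1(r)\le e^{-(r-\rho)/2}$, and $a_1(r)$ converges to $T_rs(h)$ as $p\to\infty$. Since $\cl\mathcal S=-s/2$ and $0\le\mathcal S\le C\sech$ for a constant $C$, we have $\int_0^\infty T_rs(h)\,dr=2\mathcal S(h)$.

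If $\beta^2>4\mathcal S(h)$, then $G(L)-G(\rho)\to\beta^2/2-2\mathcal S(h)>0$. So $\beta>\beta_c$ for large $p$.

If $\beta^2<4\mathcal S(h)$, fix $R$ such that $\int_\rho^Ra_1>\beta^2/2$ for large $p$. Then $G(r)<G(\rho)$ for $r\ge R$. On $(\rho,p^{-2}]$ we have $\Gamma<\theta$ by Lemma \ref{lmono}. On $[p^{-2},R]$, $\theta\to1$ uniformly, while $\Gamma$ stays bounded away from $1$. So $\Delta(\rho,\cdot)\le0$, and $\beta\le\beta_c$ for large $p$.

\step2 We use the notation of Lemma \ref{aint}, with $\ep=1/\rho$. At time $\rho$, the function $y=J_3/J_2$ is decreasing in $c$ and increasing in $\ep$. At the tricritical point, $\rho>\kappa/2\ge1/4$ and $y=2/3+\kappa/(6\rho)$. Since $y(c,4)\to0$ as $c\to\infty$, $c$ stays bounded. Then $e_0=\gamma\to0$ forces $\rho\to\infty$. So $y\to2/3$, and $y(c,0)=(16-c^2)/20$ gives $c\to\sqrt{8/3}$.

By (\ref{aj}), the Almeida-Thouless line has the equation
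\begin{equation}\label{line}
\log\gamma+\log(1-a_1)=\frac12\log\frac\rho{2\pi}-\frac{c^2\rho}2+\log J_2(c,\ep).
\end{equation}
When $c$ stays in a compact subset of $(0,2)$ and $\rho\to\infty$, we have $a_1=O(a_2)=O(\gamma/\rho)$. Therefore $q_0^{p-1}\to1$, $\rho\sim2c^{-2}\log p$ and $h\sim(2/c)\log p$. With $\beta^2=2\rho/(pq_0^{p-1})$, this proves the second point.

\step3 For $h\ge h_p$, $\rho$ is uniformly large and $y>2/3$, so $c\le5/3$ for large $p$. Formula (\ref{mw}) defines a smooth function of $(c,\ep,\kappa)\in[0,5/3]\times[0,1]\times[1/2,1]$. At $\ep=0$ we have $w=10y(1+y)/21$ and $m=2(1-y)/y$, and this function equals
$$
W_0(c)=\frac{8Q(y)}{7y},\qquad y=\frac{16-c^2}{20}.
$$
Its only zero is $c_*$, and $W_0'(c_*)<0$. So $c\to c_*$ uniformly over the zeros of $W$. Near $c_*$, differentiating (\ref{line}) along the line gives $\rho\,dc/d\rho=-c/2+o(1)$. Hence, uniformly over the zeros of $W$,
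$$
\rho\,\frac{dW}{d\rho}\longrightarrow-\frac{c_*}2W_0'(c_*)>0 .
$$
Thus $W$ has at most one zero, and it has one by Theorem \ref{ttrans}. Its asymptotics follow from Step 2. \fin

\section{Appendix}

The first lemma is a case of the variation diminishing property.

\begin{lemma}\label{atp}
Let $v$ and $\hat v$ be positive, even, continuous functions of at most exponential growth, and let $\tau>0$. If $v/\hat v$ is nondecreasing, nonincreasing or unimodal on $\R_+$, then $P_\tau v/P_\tau\hat v$ has the same property.
\end{lemma}

\pf On even functions, $P_\tau$ acts through a kernel on $\R_+^2$ proportional to $e^{-(x^2+x'^2)/2\tau}\cosh(xx'/\tau)$. This kernel is totally positive, being a positive mixture of the monomials $x^{2n}x'^{2n}$ up to positive factors in each variable. A totally positive kernel does not increase the number of sign changes, and it preserves the order of the signs when that number is unchanged \cite[Chapter 5, Theorem 3.1]{K}. The three properties say that, for every $\lambda$, the function $v-\lambda\hat v$ avoids the sign pattern $(+,-)$, $(-,+)$ or $(+,-,+)$, respectively. So they are preserved. \fin

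The second one is the cut criterion of \cite{KN}.

\begin{lemma}\label{acut}
Let $\nu$ and $\nu^*$ be probability measures on $(0,1)$ with positive densities and the same mean. If $\{d\nu/d\nu^*>1\}$ is an interval, then $\nu(\Phi)\le\nu^*(\Phi)$ for every integrable convex $\Phi$.
\end{lemma}

\pf We may assume $\nu\ne\nu^*$. The interval cannot reach $0$ or $1$, since otherwise the means would differ. Let $\ell$ be the affine function that agrees with $\Phi$ at its two ends. Then $(\Phi-\ell)(d\nu/d\nu^*-1)\le0$ everywhere, and $\nu(\ell)=\nu^*(\ell)$. \fin

Finally, for $j>0$ set $J_j(c,\ep)=\int s^j\cosh(cx)e^{-\ep x^2/2}dx$. This is smooth for $0\le c<2j$ and $\ep\ge0$. From the formula for $f_\rho$,
\begin{equation}\label{aj}
a_j(\rho)=(2\pi\rho)^{-1/2}e^{-c^2\rho/2}J_j(c,1/\rho).
\end{equation}

\begin{lemma}\label{aint}
For $0\le c<2j$,
$$
\frac{J_{j+1}(c,0)}{J_j(c,0)}=\frac{4j^2-c^2}{2j(2j+1)} .
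$$
Moreover, $\pi_a(ax\tanh ax)\le a^2/2$ for $0\le a\le1$.
\end{lemma}

\pf For the first claim, integrate $(s^j)''=4j^2s^j-2j(2j+1)s^{j+1}$ against $\cosh cx$. For $a<1$ we have $J_{1/2}(a,0)=\pi/\cos(\pi a/2)$. The first claim and the product formula for the cosine give
$$
J_{3/2}(a,0)=\frac\pi2\prod_{n\ge1}\Big(1-\frac{a^2}{(2n+1)^2}\Big)^{-1},
$$
which extends to $a=1$ by analyticity. Hence
$$
\pi_a(ax\tanh ax)=a\,\partial_a\log J_{3/2}(a,0)=\sum_{n\ge1}\frac{2a^2}{(2n+1)^2-a^2}\le\sum_{n\ge1}\frac{a^2}{2n(n+1)}=\frac{a^2}2 .
$$
\fin

\end{document}
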